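\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\calclayout
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Multilinear extrapolation by a change of density]
{End-point extrapolation for multilinear Muckenhoupt classes by a single
change of density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Rubio de Francia extrapolation
theorem for the multilinear Muckenhoupt classes $A_{\vec p,\vec r}$, due to
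Li, Martell, Martikainen, Ombrosi, and Vuorinen and, independently, to
Nieraeth. Infinite exponents, quasi-Banach target spaces, and vector-valued
inequalities are all included. The proof multiplies all the weights by powers
of one integrable function, and so passes from the initial exponents to the
final ones in a single step. It needs no duality, no induction on the
exponents, and no prior result about Muckenhoupt weights. It also gives the
power of the weight characteristic found by Nieraeth.
\end{abstract}

\maketitle

\section{Introduction}

Rubio de Francia's theorem \cite{RdF} says that an inequality which holds in
$L^p(w)$ for one $p$ and all $w\in A_p$ holds in $L^q(v)$ for all $1<q<\infty$
and all $v\in A_q$. Grafakos and Martell \cite{GM} extended it to several
variables, with each weight in its own Muckenhoupt class. For the larger
classes $A_{\vec p}$ of \cite{LOPTT}, in which the weights satisfy only a joint
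condition, the extension is due to Li, Martell, and Ombrosi \cite{LMO}, who
also treated the classes $A_{\vec p,\vec r}$. Infinite exponents were added by
Li, Martell, Martikainen, Ombrosi, and Vuorinen \cite{LMMOV} and by Nieraeth
\cite{Nie}.

The purpose of this paper is to give a simpler proof of the main theorem of
\cite{LMMOV}. The full statement is Theorem \ref{thm:main} below, and the
definitions are in Section \ref{sec:main}. For the classes $A_{\vec p}$ its
scalar part reads as follows.

\begin{Theorem}\label{thm:intro}
Let $T$ be an $m$-variable operator, $1\le p_1,\dots,p_m\le\infty$, and
$\frac1p=\sum_i\frac1{p_i}$. Suppose that, for a non-decreasing function
$\varphi\ge0$ and all $\vec w\in A_{\vec p}$,
\[
\|T(f_1,\dots,f_m)\,w_1\cdots w_m\|_{L^p}
\le\varphi([\vec w]_{A_{\vec p}})\prod_{i=1}^m\|f_iw_i\|_{L^{p_i}}.
\]
If $1<q_1,\dots,q_m\le\infty$, $\frac1q=\sum_i\frac1{q_i}>0$, and
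$\vec v\in A_{\vec q}$, then for the same functions
\[
\|T(f_1,\dots,f_m)\,v_1\cdots v_m\|_{L^q}
\le C\varphi\big(C[\vec v]_{A_{\vec q}}^{\tau}\big)
\prod_{i=1}^m\|f_iv_i\|_{L^{q_i}},
\]
where $\tau=\max\{q_1'/p_1',\dots,q_m'/p_m',q/p\}$ and $C$ depends only on the
dimension and the exponents.
\end{Theorem}

Our proof applies the hypothesis to the weights
\begin{equation}\label{eq:idea}
w_i=v_i\,H^{\frac1{p_i}-\frac1{q_i}},\qquad 1\le i\le m,
\end{equation}
with the same function $H\in L^1$ for every $i$. If $H$ dominates suitably
normalized powers of the functions in the inequality, then comparing the norms
is elementary, whatever the signs of $\frac1{p_i}-\frac1{q_i}$. What has to be
shown is that every integrable function has an integrable majorant $H$ for
which \eqref{eq:idea} lies in the right class. This is Theorem
\ref{thm:density}. Its proof takes about a page and rests on the
Hardy--Littlewood maximal theorem for a general measure, which we also prove.

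Let us compare this with the earlier arguments. The proof in \cite{LMMOV}
follows \cite{LMO} and changes one exponent at a time. Each change combines a
structural lemma for $A_{\vec p,\vec r}$ with a one-variable off-diagonal
extrapolation theorem relative to an $A_\infty$ measure. The latter extends
results of \cite{HMS,Duo}, and is proved in three cases using Muckenhoupt's
theorem. The closest work to ours is \cite{Nie}, which avoids off-diagonal
extrapolation. There one rescales to the Banach range, dualizes, dominates the
multisublinear maximal operator by a product of $m+1$ auxiliary operators, and
runs a Rubio de Francia algorithm for each of them. This settles a special
configuration of exponents, and the general case is reached by iteration.
Recently Cao \cite{Cao} has extrapolated to Banach function spaces, by duality
and a multilinear Rubio de Francia algorithm. His theorem assumes a bound for
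a multisublinear maximal operator, which in weighted Lebesgue spaces has to be
established separately. None of these intermediate results is needed here.

Several ingredients are borrowed. The symmetric description of the classes by
$m+1$ weights with product $1$, and the value of $\tau$, come from \cite{Nie}.
Using maximal operators whose norms do not depend on the weight is Lerner's
idea \cite{Ler}, also exploited in \cite{Nie}, and the form of the operator in
Lemma \ref{lem:max} is that of \cite{NTV}. We build $H$ by a Rubio de Francia
iteration for a sum of operators, as in the proof of the Jones factorization
theorem in \cite{CJR}. Our operators need not be subadditive, so we use the
monotone form of the iteration, which goes back to Gagliardo \cite{Gag}.
Majorizing the input and the output together is familiar from the one-variable
theory, see \cite[Chapter 3]{CMP}. What is new, as far as we know, is that one
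function $H$ serves all the indices and all the initial exponents, together
with the direct computation in Step 2 of the proof of Theorem
\ref{thm:density} which shows this.

Section \ref{sec:main} contains the main theorem and its proof. In Section
\ref{sec:apps} we observe that the off-diagonal theorem of \cite{LMMOV} follows
from the same argument.

\section{The extrapolation theorem for the classes
\texorpdfstring{$A_{\vec p,\vec r}$}{A(p,r)}}\label{sec:main}

We work in $\R^n$. Cubes are open and have sides parallel to the axes, and $3Q$
is the concentric triple of $Q$. A weight is a measurable function $\sigma$
with $0<\sigma<\infty$ a.e., and $\sigma(E)=\int_E\sigma\,dx$. For $g\ge0$ we
write
\[
\|g\|_{t,Q}=\Big(\fint_Q g^t\,dx\Big)^{\frac1t}\quad(0<t<\infty),
\qquad
\|g\|_{\infty,Q}=\esssup_Q g.
\]
As usual $1/0=\infty$ and $1/\infty=0$.

Fix $m\ge2$ and $\vec r=(r_1,\dots,r_{m+1})\in[1,\infty)^{m+1}$. For
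$\vec p=(p_1,\dots,p_m)\in[1,\infty]^m$ let $\frac1p=\sum_{i=1}^m\frac1{p_i}$,
and define $q$ and $s$ from $\vec q$ and $\vec s$ in the same way. Set
\[
\frac1{\delta_i(\vec p)}=\frac1{r_i}-\frac1{p_i}\quad(1\le i\le m),
\qquad
\frac1{\delta_{m+1}(\vec p)}=\frac1p-\frac1{r_{m+1}'}.
\]
We write $\vec r\preceq_\star\vec p$ if these $m+1$ numbers are non-negative,
and $\vec r\prec\vec p$ if they are positive. The second condition forces
$p<\infty$. If $\vec r\preceq_\star\vec p$, an $m$-tuple of weights
$\vec w=(w_1,\dots,w_m)$ with product $w$ belongs to $A_{\vec p,\vec r}$ when
\[
[\vec w]_{A_{\vec p,\vec r}}
=\sup_Q\,\|w\|_{\delta_{m+1}(\vec p),Q}
\prod_{i=1}^m\|w_i^{-1}\|_{\delta_i(\vec p),Q}<\infty.
\]
This is the definition of \cite{LMMOV}, with all its end-point conventions.
The class $A_{\vec p}$ corresponds to $\vec r=(1,\dots,1)$. An inequality with
an infinite factor on its right-hand side is regarded as trivially true.

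The following is \cite[Theorem 2.1]{LMMOV}, with an explicit bound in the
scalar case.

\begin{Theorem}\label{thm:main}
Let $\mathcal F$ be a family of $(m+1)$-tuples of non-negative measurable
functions, let $\vec r\preceq_\star\vec p$, and let $\varphi\ge0$ be
non-decreasing. Suppose that
\begin{equation}\label{eq:hyp}
\|fw\|_{L^p}\le\varphi([\vec w]_{A_{\vec p,\vec r}})
\prod_{i=1}^m\|f_iw_i\|_{L^{p_i}}
\end{equation}
for all $\vec w\in A_{\vec p,\vec r}$ and $(f,f_1,\dots,f_m)\in\mathcal F$,
where $w=\prod_{i=1}^mw_i$. Let $\vec q\in(1,\infty]^m$ satisfy
$\vec r\prec\vec q$. Then, for all $\vec v\in A_{\vec q,\vec r}$ and
$(f,f_1,\dots,f_m)\in\mathcal F$,
\begin{equation}\label{eq:conc}
\|fv\|_{L^q}\le(4m+4)^{\frac1p+\frac1q}\,
\varphi\big(C[\vec v]_{A_{\vec q,\vec r}}^{\tau}\big)
\prod_{i=1}^m\|f_iv_i\|_{L^{q_i}},
\end{equation}
where $v=\prod_{i=1}^mv_i$,
$\tau=\max_{1\le i\le m+1}\delta_i(\vec q)/\delta_i(\vec p)$, and
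$C=C(n,\vec p,\vec q,\vec r)$.

If in addition $\vec s\in(1,\infty]^m$ and $\vec r\prec\vec s$, then there is a
non-decreasing function $\widetilde\varphi\ge0$ such that
\begin{equation}\label{eq:vv}
\big\|\{f^jv\}_j\big\|_{L^q_{\ell^s}}
\le\widetilde\varphi([\vec v]_{A_{\vec q,\vec r}})
\prod_{i=1}^m\big\|\{f_i^jv_i\}_j\big\|_{L^{q_i}_{\ell^{s_i}}}
\end{equation}
for all $\vec v\in A_{\vec q,\vec r}$ and all sequences
$\{(f^j,f_1^j,\dots,f_m^j)\}_j\subset\mathcal F$.
\end{Theorem}

Theorem \ref{thm:intro} is the case $\vec r=(1,\dots,1)$, applied to the tuples
\[
(|T(f_1,\dots,f_m)|,|f_1|,\dots,|f_m|).
\]

\subsection{A change of density}

For $N\ge2$, $\vec a\in[0,\infty)^N$, and an $N$-tuple of weights $\vec v$, put
\[
[\vec v]_{\vec a}=\sup_Q\prod_{i=1}^N\|v_i^{-1}\|_{1/a_i,Q}.
\]
The next result carries all the information about weights that we need.

\begin{Theorem}\label{thm:density}
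Let $\vec a\in(0,\infty)^N$ and $\gamma=\sum_ia_i$. Let $v_1,\dots,v_N$ be
weights with $\prod_iv_i=1$ and $[\vec v]_{\vec a}<\infty$. Given $h\ge0$ with
$0<\int h\,dx<\infty$, there is a weight $H$ such that
\[
h\le H,\qquad\int H\,dx\le2\int h\,dx,
\]
and such that, for every $\vec b\in[0,\infty)^N$ with $\sum_ib_i=\gamma$, the
weights $w_i=v_iH^{a_i-b_i}$ satisfy
\[
[\vec w]_{\vec b}\le\big(C_0^\gamma\,[\vec v]_{\vec a}\big)^\tau,
\qquad\tau=\max_i\frac{b_i}{a_i}.
\]
The constant $C_0$ depends only on $n$ and $\vec a$.
\end{Theorem}

We use the following classical form of the maximal theorem. For a locally
integrable weight $\sigma$ and $g\ge0$, let
\[
M_\sigma g(x)=\sup_{Q\ni x}\frac1{\sigma(3Q)}\int_Qg\,\sigma\,dy.
\]

\begin{Lemma}\label{lem:max}
If $1<t<\infty$, then
$\int(M_\sigma g)^t\sigma\,dx\le C_t\int g^t\sigma\,dx$, where $C_t$ depends
only on $t$.
\end{Lemma}

\begin{proof}
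A compact subset $K$ of the open set $\{M_\sigma g>\lambda\}$ is covered by
finitely many cubes with $\int_Qg\sigma\,dx>\lambda\sigma(3Q)$. Selecting
greedily in order of decreasing size, we find disjoint cubes $Q_k$ among them
whose triples cover $K$. Hence
$\sigma(K)\le\sum_k\sigma(3Q_k)\le\lambda^{-1}\int g\sigma\,dx$. So $M_\sigma$
is of weak type $(1,1)$ with respect to $\sigma\,dx$, with constant $1$. It is
also a contraction on $L^\infty$, and Marcinkiewicz interpolation applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Replacing $v_i$, $a_i$, $b_i$ by $v_i^{1/\gamma}$, $a_i/\gamma$, $b_i/\gamma$
raises $w_i$, $[\vec v]_{\vec a}$, and $[\vec w]_{\vec b}$ to the power
$1/\gamma$ and leaves $\tau$ unchanged. We may therefore assume that
$\gamma=1$, so that $0<a_i<1$ and $0\le b_i\le1$. Set $\sigma_i=v_i^{-1/a_i}$.
Then
\[
\sup_Q\prod_{i=1}^N\Big(\fint_Q\sigma_i\,dx\Big)^{a_i}
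=[\vec v]_{\vec a}<\infty,
\]
and since every factor is positive, each $\sigma_i$ is locally integrable.

\medskip

\noindent\textbf{Step 1:} Construction of $H$.

For $g\ge0$ define
\[
S_ig=\sigma_i\,\Big(M_{\sigma_i}\big((g/\sigma_i)^{1-a_i}\big)\Big)^{\frac1{1-a_i}},
\qquad S=S_1+\dots+S_N.
\]
Lemma \ref{lem:max} with $t=1/(1-a_i)$ gives $\int Sg\,dx\le B\int g\,dx$ for
some $B=B(\vec a)\ge1$. The map $S$ preserves order, and $g_k\uparrow g$
implies $Sg_k\uparrow Sg$ by monotone convergence. Let
\[
H_0=h,\qquad H_{k+1}=h+\frac{SH_k}{2B}.
\]
By induction, $H_k\le H_{k+1}$ and $\int H_k\,dx\le2\int h\,dx$. The limit $H$
thus satisfies $\int H\,dx\le2\int h\,dx$ and $H=h+SH/(2B)$. In particular
$H\ge h$, and $H$ is a weight because $Sh>0$ a.e. Also $S_iH\le2BH$, so that
\begin{equation}\label{eq:super}
M_{\sigma_i}\big((H/\sigma_i)^{1-a_i}\big)\le2B\,(H/\sigma_i)^{1-a_i}
\quad\text{a.e.},\qquad1\le i\le N.
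\end{equation}

\medskip

\noindent\textbf{Step 2:} The estimate for $[\vec w]_{\vec b}$.

Let $U_i=v_iH^{a_i}=(H/\sigma_i)^{a_i}$. Since $\prod_iv_i=1$ and
$\sum_ia_i=1$, we have $\prod_iU_i=H$. Hence
\[
V_i:=\prod_{j\ne i}U_j=\frac H{U_i}=(H/\sigma_i)^{1-a_i}\,\sigma_i.
\]
Fix a cube $Q$, and let $u_i=\essinf_QU_i<\infty$ and $u=\prod_iu_i$. By
\eqref{eq:super},
\[
\frac1{\sigma_i(3Q)}\int_QV_i\,dy\le2B\,U_i(x)^{\frac1{a_i}-1}
\quad\text{for a.e. }x\in Q.
\]
Taking the essential infimum, we get, with $C_0=2\cdot3^nB$,
\begin{equation}\label{eq:avg}
\fint_QV_i\,dx\le C_0\,u_i^{\frac1{a_i}-1}\fint_{3Q}\sigma_i\,dx.
\end{equation}
In particular $u_i>0$, and we may define
\[
X_i=\frac{u_i}{u}\fint_QV_i\,dx.
\]
Since $V_i\ge\prod_{j\ne i}u_j=u/u_i$ a.e.\ in $Q$, we have $X_i\ge1$. On the
other hand, \eqref{eq:avg} and $\sum_ia_i=1$ give
\begin{equation}\label{eq:X}
\prod_{i=1}^NX_i^{a_i}
\le\frac{C_0}{u}\prod_{i=1}^Nu_i\Big(\fint_{3Q}\sigma_i\,dx\Big)^{a_i}
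\le C_0\,[\vec v]_{\vec a}.
\end{equation}

Now $w_i=U_iH^{-b_i}$ and $H=U_iV_i$, so $w_i^{-1}=U_i^{b_i-1}V_i^{b_i}$. As
$b_i\le1$, it follows that
\[
\|w_i^{-1}\|_{1/b_i,Q}
\le u_i^{b_i-1}\Big(\fint_QV_i\,dx\Big)^{b_i}
=\frac{(uX_i)^{b_i}}{u_i},
\]
and this is valid for $b_i=0$ as well. When we multiply these inequalities, the
factors $u^{b_i}/u_i$ cancel because $\sum_ib_i=1$. Using $X_i\ge1$,
$b_i\le\tau a_i$, and \eqref{eq:X}, we conclude that
\[
\prod_{i=1}^N\|w_i^{-1}\|_{1/b_i,Q}
\le\prod_{i=1}^NX_i^{b_i}
\le\Big(\prod_{i=1}^NX_i^{a_i}\Big)^\tau
\le\big(C_0\,[\vec v]_{\vec a}\big)^\tau.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $N=m+1$, $a_i=1/\delta_i(\vec q)>0$, and $b_i=1/\delta_i(\vec p)\ge0$. Both
$\sum_ia_i$ and $\sum_ib_i$ equal $\sum_{i=1}^N\frac1{r_i}-1$. Fix
$\vec v\in A_{\vec q,\vec r}$ and put $v_N=v^{-1}$. Then $\prod_{i=1}^Nv_i=1$
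and $[(v_1,\dots,v_N)]_{\vec a}=[\vec v]_{A_{\vec q,\vec r}}$.

\medskip

\noindent\textbf{Step 1:} The choice of weights.

Fix $(f,f_1,\dots,f_m)\in\mathcal F$. We may assume that $\|fv\|_{L^q}>0$ and
that every $\|f_iv_i\|_{L^{q_i}}$ is finite. Take numbers
\[
0<\lambda<\|fv\|_{L^q},\qquad
\|f_iv_i\|_{L^{q_i}}<\lambda_i<\infty\quad(1\le i\le m).
\]
Let $h_i=(f_iv_i/\lambda_i)^{q_i}$ if $q_i<\infty$, and $h_i=0$ otherwise, so
that $\int h_i\,dx\le1$. Since $q<\infty$, the truncation
$F=\min\{fv,k\}\mathbf 1_{B(0,k)}$ satisfies $\lambda<\|F\|_{L^q}<\infty$ for
$k$ large. With $h_0=(F/\|F\|_{L^q})^q$ we have
\[
\int h_0\,dx=1,\qquad fv\ge\lambda\,h_0^{1/q}.
\]
Apply Theorem \ref{thm:density} to $h=h_0+h_1+\dots+h_m$. We obtain a weight
$H\ge h$ with $\int H\,dx\le2N$, and weights
\[
w_i=v_iH^{\frac1{p_i}-\frac1{q_i}}\quad(1\le i\le m),\qquad
w=\prod_{i=1}^mw_i=vH^{\frac1p-\frac1q},\qquad w_N=w^{-1}.
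\]
They satisfy
\begin{equation}\label{eq:char}
[(w_1,\dots,w_m)]_{A_{\vec p,\vec r}}=[(w_1,\dots,w_N)]_{\vec b}
\le C[\vec v]_{A_{\vec q,\vec r}}^\tau.
\end{equation}

\medskip

\noindent\textbf{Step 2:} Proof of \eqref{eq:conc}.

Whether or not $q_i$ is finite, $f_iv_i\le\lambda_iH^{1/q_i}$ a.e. Thus
$f_iw_i\le\lambda_iH^{1/p_i}$ a.e., and
\begin{equation}\label{eq:in}
\|f_iw_i\|_{L^{p_i}}\le(2N)^{\frac1{p_i}}\lambda_i.
\end{equation}
To bound $fw$ from below, let $E=\{H\le4Nh_0\}$. Then
\[
\int_EH\,dx\ge\int_Eh_0\,dx=1-\int_{\R^n\setminus E}h_0\,dx
\ge1-\frac1{4N}\int H\,dx\ge\frac12.
\]
On $E$ we have $fv\ge\lambda(H/4N)^{1/q}$, that is,
$fw\ge(4N)^{-1/q}\lambda H^{1/p}$. Therefore, for $p=\infty$ as well as for
$p<\infty$,
\begin{equation}\label{eq:out}
\|fw\|_{L^p}\ge(4N)^{-\frac1q}\,2^{-\frac1p}\,\lambda.
\end{equation}
Inserting \eqref{eq:char}, \eqref{eq:in}, and \eqref{eq:out} into
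\eqref{eq:hyp} gives
\[
\lambda\le(4N)^{\frac1p+\frac1q}\,
\varphi\big(C[\vec v]_{A_{\vec q,\vec r}}^\tau\big)\prod_{i=1}^m\lambda_i.
\]
Letting $\lambda\uparrow\|fv\|_{L^q}$ and
$\lambda_i\downarrow\|f_iv_i\|_{L^{q_i}}$, we obtain \eqref{eq:conc}.

\medskip

\noindent\textbf{Step 3:} Proof of \eqref{eq:vv}.

This is the standard deduction from the scalar case. Put
$F=\|\{f^j\}_j\|_{\ell^s}$ and $F_i=\|\{f_i^j\}_j\|_{\ell^{s_i}}$. The $L^t$
and $\ell^t$ norms commute for every $0<t\le\infty$. So \eqref{eq:conc}, with
$\vec s$ in place of $\vec q$, and H\"older's inequality for sequences give a
non-decreasing function $\psi$ such that, for all
$\vec w\in A_{\vec s,\vec r}$,
\begin{align*}
\|Fw\|_{L^s}=\big\|\{\|f^jw\|_{L^s}\}_j\big\|_{\ell^s}
&\le\psi([\vec w]_{A_{\vec s,\vec r}})
\prod_{i=1}^m\big\|\{\|f_i^jw_i\|_{L^{s_i}}\}_j\big\|_{\ell^{s_i}}\\
&=\psi([\vec w]_{A_{\vec s,\vec r}})\prod_{i=1}^m\|F_iw_i\|_{L^{s_i}}.
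\end{align*}
Hence the tuples $(F,F_1,\dots,F_m)$ satisfy \eqref{eq:hyp} with $\vec s$ and
$\psi$ in place of $\vec p$ and $\varphi$. For these tuples \eqref{eq:conc} is
\eqref{eq:vv}. \qed

\begin{Remark}
It is noted in \cite{LMMOV,Nie} that one may allow $q_i=r_i$ in the scalar
conclusion for those $i$ with $p_i=r_i$. Our argument gives this too. Suppose
that, in Theorem \ref{thm:density}, $a_i>0$ for $i\in I$ and $a_i=b_i=0$ for
$i\notin I$, and take the maximum defining $\tau$ over $I$. If $I$ has fewer
than two elements, then $\vec b=\vec a$ and there is nothing to extrapolate.
Otherwise define $\sigma_i$, $S_i$, $V_i$, $X_i$ only for $i\in I$, and $U_i$,
$u_i$ for all $i$. For $i\notin I$ we have $w_i=U_i=v_i$ and
\[
\|w_i^{-1}\|_{\infty,Q}=u_i^{-1}\le\|v_i^{-1}\|_{\infty,3Q}<\infty.
\]
Therefore
\[
\prod_{i\in I}X_i^{a_i}
\le C_0\prod_{i\in I}\Big(\fint_{3Q}\sigma_i\,dx\Big)^{a_i}
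\prod_{i\notin I}u_i^{-1}\le C_0\,[\vec v]_{\vec a},
\]
which replaces \eqref{eq:X}. As before,
$\prod_{i=1}^N\|w_i^{-1}\|_{1/b_i,Q}\le\prod_{i\in I}X_i^{b_i}$, and the rest
of the proof is unchanged.
\end{Remark}

\section{An application: off-diagonal extrapolation}\label{sec:apps}

The main tool of \cite{LMMOV} is an end-point version of the off-diagonal
theorems of \cite{HMS,Duo}. We have not used it, but it follows from Theorem
\ref{thm:density} with $N=2$. For $1\le p\le\infty$ and $0<r\le\infty$, a
weight $w$ belongs to $A_{p,r}$ if
\[
[w]_{A_{p,r}}=\sup_Q\|w\|_{r,Q}\|w^{-1}\|_{p',Q}<\infty.
\]

\begin{Corollary}
Let $1\le p_0\le\infty$ and $0<q_0,r_0\le\infty$, and let $\varphi\ge0$ be
non-decreasing. Suppose that $f,g\ge0$ satisfy
$\|fw\|_{L^{q_0}}\le\varphi([w]_{A_{p_0,r_0}})\|gw\|_{L^{p_0}}$ for all
$w\in A_{p_0,r_0}$. Let $1<p\le\infty$, $0<q\le\infty$, and $0<r<\infty$
satisfy
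\[
\frac1p-\frac1{p_0}=\frac1q-\frac1{q_0}=\frac1r-\frac1{r_0}.
\]
Then, with $\tau=\max\{p'/p_0',\,r/r_0\}$ and $C$ depending only on $n$ and the
exponents,
\[
\|fv\|_{L^q}\le C\varphi\big(C[v]_{A_{p,r}}^\tau\big)\|gv\|_{L^p}
\qquad\text{for all }v\in A_{p,r}.
\]
\end{Corollary}

\begin{proof}
Take $0<\lambda<\|fv\|_{L^q}$ and $\|gv\|_{L^p}<\lambda_1<\infty$. Define $h_0$
and $h_1$ as in Section \ref{sec:proof}, with $(g,v,p)$ in place of
$(f_1,v_1,q_1)$. If $q=\infty$, take instead $h_0=\mathbf 1_D/|D|$, where
$D\subset\{fv>\lambda\}$ and $0<|D|<\infty$. In either case
$fv\ge\lambda h_0^{1/q}$ wherever $h_0>0$, and hence a.e.\ in the set $E$ of
Step 2. Apply Theorem \ref{thm:density} to $h_0+h_1$ and the pair $(v,v^{-1})$,
with $\vec a=(\frac1{p'},\frac1r)$ and $\vec b=(\frac1{p_0'},\frac1{r_0})$.
The weight
\[
w=vH^{\frac1{p_0}-\frac1p}=vH^{\frac1{q_0}-\frac1q}
\]
satisfies $[w]_{A_{p_0,r_0}}\le C[v]_{A_{p,r}}^\tau$. The proofs of
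\eqref{eq:in} and \eqref{eq:out} give $\|gw\|_{L^{p_0}}\le4^{1/p_0}\lambda_1$
and $\|fw\|_{L^{q_0}}\ge8^{-1/q}2^{-1/q_0}\lambda$. It remains to use the
hypothesis and to let $\lambda\uparrow\|fv\|_{L^q}$ and
$\lambda_1\downarrow\|gv\|_{L^p}$.
\end{proof}

\end{document}
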